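\documentclass[reqno]{article}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\om}{\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{On the Payne-P\'olya-Weinberger and Ashbaugh-Benguria Inequalities for Higher Order Dirichlet Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\la_{m+\lceil cm\rceil}\le (j_{1,1}/j_{0,1})^2\la_m$ for all $m$ and all bounded open sets in the plane, where $c>0$ is an absolute constant. This strengthens the recently proved planar Payne-P\'olya-Weinberger conjecture from one eigenvalue to a number of eigenvalues proportional to $m$, with the same optimal factor. The conjectured case $c=1$ is known to be false. We also prove the planar Ashbaugh-Benguria inequality for reciprocal gaps at every index.
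\end{abstract}

\noindent{\footnotesize MSC: 35P15; 58C40. Key Words: Eigenvalue Ratios, Isoperimetric Inequality, Dirichlet Problem.}

\section{Introduction}

Let $\om\subset\R^n$, $n\ge2$, be a bounded open set, and let $0<\la_1\le\la_2\le\cdots$ be the eigenvalues, with multiplicity, of
\begin{equation}
-\Delta u=\la u\ \text{ in }\om,\qquad u=0\ \text{ on }\partial\om .
\end{equation}
For a ball, $\la_2/\la_1$ equals $K_n=j_{n/2,1}^2/j_{n/2-1,1}^2$, where $j_{p,k}$ is the $k$th positive zero of $J_p$. In particular $K_2=2.5387\ldots$. Payne, P\'olya and Weinberger \cite{ppw} showed that $\la_{m+1}\le3\la_m$ in the plane, and their paper is the origin of the following problem.

\medskip\noindent{\bf Payne-P\'olya-Weinberger Conjecture.} {\it For every $m\ge1$,}
\begin{equation}\label{ppw}
\la_{m+1}\le K_n\la_m .
\end{equation}

Ashbaugh and Benguria settled the cases $m=1,2,3$ in \cite{ab2,ab1,ab3}, and Song and Zhang \cite{sz} the case $m=4$. Very recently, Huang, Song, Zhou and Zou \cite{hszz} proved \eqref{ppw} for $n=2$ and all $m$.

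Two stronger statements have been proposed. The first, recorded by Ashbaugh \cite{a}, is
\begin{equation}\label{doubling}
\la_{2m}\le K_n\la_m .
\end{equation}
It holds for $m=1,2$ \cite{ab2,ab3}, but He, Tang and Zhang \cite{htz} found planar counterexamples for every $m\ge3$. This leaves open whether the number of eigenvalues after $\la_m$ that do not exceed $K_2\la_m$ has to grow with $m$ at all. The universal inequality $\sum_j(z-\la_j)_+(z-3\la_j)\le0$ of Yang and Harrell-Stubbe \cite{hs} gives such growth when $K_2$ is replaced by a number larger than $3$.

The second statement, conjectured by Ashbaugh and Benguria \cite{ab4}, is
\begin{equation}\label{ab}
\frac{\la_1}{\la_2-\la_1}+\cdots+\frac{\la_1}{\la_{n+1}-\la_1}\ge\frac n{K_n-1}.
\end{equation}
Wang and Xia \cite{wx} obtained the sharp inequality for the first $n-1$ terms, and Li, Tang and Zhang \cite{ltz} proved \eqref{ab} in full.

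Our main result shows that, in the plane, \eqref{doubling} becomes true once $2m$ is replaced by $(1+c)m$.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that, for every bounded open set $\om\subset\R^2$ and every $m\ge1$,
\begin{equation}\label{main}
\la_{m+\lceil cm\rceil}\le\frac{j_{1,1}^2}{j_{0,1}^2}\,\la_m .
\end{equation}
\end{theorem}

Equivalently, the counting function $N_\om(\la)=\#\{j:\la_j\le\la\}$ satisfies
\[
N_\om(K_2\la)\ge(1+c)N_\om(\la)\quad\text{for all }\la>0 .
\]
The factor $K_2$ cannot be lowered for any $m$, as a union of $m$ equal disjoint disks shows. We have not computed $c$; by \cite{htz} it must be less than $1$.

We also show that the planar cases of \eqref{ppw} and \eqref{ab} are parts of a single inequality.

\begin{theorem}\label{th2}
For every bounded open set $\om\subset\R^2$ and every $m\ge1$,
\begin{equation}\label{rec}
\frac{\la_m}{\la_{m+1}-\la_m}+\frac{\la_m}{\la_{m+2}-\la_m}\ge\frac2{j_{1,1}^2/j_{0,1}^2-1},
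\end{equation}
with the convention $1/0=\infty$. Equality holds for $m$ equal disjoint disks. If $\om$ is connected, equality holds only when $m=1$ and $\om$ is a disk, up to a set of zero capacity.
\end{theorem}

Both theorems are planar. We do not settle \eqref{ppw} for $n\ge3$, nor the conjecture of \cite{ppw} on $(\la_2+\cdots+\la_{n+1})/\la_1$.

The closest earlier work is \cite{hszz}. From it we take the complex trial functions, the winding number argument used in Section 4, and the idea of estimating the real and imaginary parts differently. Proposition \ref{key} is a quantitative version of their two-function inequality. A winding number, however, yields only one trial function, however large $m$ is. To prove Theorem \ref{th1} we write it as an integral of curvature, in the spirit of the theory of quantized Hall conductance \cite{l,ass}. The curvature can concentrate only near eigenfunctions of index greater than $m$ or near almost disk-shaped cavities of $\om$. A separate argument then shows that these cavities produce a proportional number of eigenvalues not exceeding $K_2\la_m$.

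\section{A basic inequality}

Identify $\R^2$ with $\C$, write $x=re^{i\theta}$, $s=r^2$, $t=1-s$, and let $B$ be the unit disk. Put
\[
a=j_{0,1}^2\in(5.783,5.784),\qquad b=j_{1,1}^2\in(14.681,14.683),\qquad \nu=b-a,
\]
\[
q_\la(f)=\int(|\nabla f|^2-\la|f|^2),\qquad q=q_a .
\]
Functions are complex valued and are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R^2)$. Let $\phi$ be the positive multiple of $J_0(\sqrt a\,r)\mathbf 1_B$ with $\|\phi\|=1$. Following \cite{ab2}, let $w$ be the multiple of $J_1(\sqrt b\,r)/J_0(\sqrt a\,r)$ with $w(1)=1$, and let $w=1$ for $r\ge1$. Set
\[
F=we^{i\theta},\qquad p=w^2/s,\qquad\psi=1-w^2,\qquad \delta(f)=\min_{\mu\in\C}\|f-\mu\phi\| .
\]
Both Bessel functions above satisfy $y''=-y'$ at $r=1$. Hence $w'(1)=0$ and $F\in W^{2,\infty}(\R^2)$.

\begin{lemma}\label{bessel}
In $B$, the function $D=-\partial_s\log p$ takes its values in $[0.778,1]$, and
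\[
1\le p\le1+t+\tfrac12t^2,\qquad \psi\ge\psi_*:=0.64\,t^2(1+0.4t),\qquad -\frac{\partial_s\phi}\phi\ge\frac1t+0.445 .
\]
\end{lemma}

{\it Proof.} The product formula for Bessel functions gives
\[
D=2\sum_{l\ge1}s^{l-1}\sum_{k\ge2}\big((b/j_{1,k}^2)^l-(a/j_{0,k}^2)^l\big).
\]
The coefficients are positive, because $j_{1,k}/j_{0,k}<j_{1,1}/j_{0,1}$ for $k\ge2$ \cite[Theorem 3.1]{ab2}. Their sum is $1$, because $w'(1)=0$. By Rayleigh's sums, the first two are $b/4-a/2\in(0.778,0.78)$ and $b^2/96-a^2/16\in(0.154,0.16)$. Therefore
\[
0.778+0.154s\le D\le0.78+0.16s+0.06s^2\le1-\frac t5\le\frac{1+t}{1+t+t^2/2}.
\]
Since $\log p=\int_s^1D$, we get $1+0.93t+0.28t^2\le p\le1+t+t^2/2$. It follows that
\[
\partial_t\psi=p(1-sD)\ge(1+0.93t+0.28t^2)(1.28t-0.34t^2+0.06t^3)\ge1.28t+0.85t^2,
\]
and so $\psi\ge\psi_*$. Finally, $-\partial_s\phi/\phi-1/t=\sum_{k\ge2}(j_{0,k}^2/a-s)^{-1}\ge a/4-1$. \hfill$\Box$

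\medskip
For $f\in C_c^\infty(\R^2)$ one has the identity (cf. \cite{ltz,sz,hszz})
\begin{equation}\label{id}
q_b(Ff)=q(f)-R(f)+J(f),
\end{equation}
where
\[
R(f)=\int_B\psi\phi^2|\nabla(f/\phi)|^2+\int_{B^c}\Big(\nu-\frac1s\Big)|f|^2,\qquad J(f)=2\int p\,\im(\bar f\partial_\theta f).
\]
Indeed, $q_b(Ff)-J(f)=q_b(f\re F)+q_b(f\im F)$. On a disk of radius $r<1$, integrate by parts using $-\Delta\phi=a\phi$ and $-\Delta(F\phi)=bF\phi$. The boundary term has density $(\psi\phi'/\phi-ww')|f|^2$, which tends to zero as $r\to1$. Outside $B$ the computation is immediate.

Write $f=\sum_\ell f_\ell(r)e^{i\ell\theta}$ and define
\[
E(f)=\int_B\big(0.3|f-f_0|^2+1.06|f_{-2}|^2\big)+\int_{B^c}\Big(0.65-\frac{0.39}s\Big)|f|^2\ \ge 0.
\]

\begin{proposition}\label{key}
There is $c_0>0$ with the following property. If $f=u+iv\in H^1(\R^2)$, with $u,v$ real and $\int_Bv=0$, then
\begin{equation}\label{K}
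q_b(Ff)\le q(f)+1.15\,q(v)-E(f)-c_0\delta(f)^2 .
\end{equation}
\end{proposition}

The condition $\int_Bv=0$ can always be achieved by multiplying $f$ by a constant of modulus one.

\medskip
{\it Proof.} By density we may take $f\in C_c^\infty$. By \eqref{id}, we must show that
\[
R(u)+R(v)+1.15q(v)-J(f)-E(f)\ge c_0\delta(f)^2 .
\]
The left side splits into the radial part and the pairs of Fourier modes $\pm\ell$, $\ell\ge1$.

{\it The radial part.} Near $r=1$ we have $\psi\phi^2\asymp t^4$ and $\phi^2\asymp t^2$. So Hardy's inequality bounds the part of $R(u_0)$ over $B$ from below by a positive multiple of $\min_\mu\int_B|u_0-\mu\phi|^2$. The first positive radial Neumann eigenvalue of $B$ is $b$, so the part of $q(v_0)$ over $B$ is at least $\nu\int_Bv_0^2$. Outside $B$, the coefficients of $u_0^2$ and $v_0^2$ are at least $\nu-1.15a-0.65-0.61>0.9$. Thus the radial part is at least a positive multiple of $\delta(f_0)^2$.

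{\it Two Hardy inequalities.} For the modes $\ell\ge1$ we use
\begin{equation}\label{hardy}
\int\omega|g'|^2r\,dr\ge-\int\frac{(r\omega Y')'}{rY}|g|^2r\,dr\qquad(\omega\ge0,\ Y>0).
\end{equation}
The boundary terms vanish in both applications below.

First take $\omega=\psi_*\phi^2$, $Y=re^{-s/2}/t$ and $g=u_\ell/\phi$ on $(0,1)$. With $\Xi=0.4/(1+0.4t)-2\partial_s\phi/\phi-2/t$, a computation gives
\[
\frac{\psi_*}s-\frac{(r\omega Y')'}{r\phi^2Y}=0.64(1+0.4t)\big[8-12t+7t^2+t^3+t(4-4t+2t^2)\Xi\big].
\]
By Lemma \ref{bessel}, $(1+0.4t)\Xi\ge1.29+0.356t$. So the right side is at least
\[
0.64\,(8-3.64t-1.536t^2+4.956t^3+1.112t^4)\ge0.64\,(7.89-5.14t+4.58t^2)\ge4.12,
\]
where we used $t^3\ge1.1t^2-0.3025t$ and $t^4\ge0.6t^2-0.09$. Hence, on the mode $\ell$, the form $R$ dominates the potential
\[
4.12+(\ell^2-1)\psi/s\ \text{ in }B,\qquad\nu-1/s\ \text{ outside }B .
\]

Next take $\omega=1$ on $(0,\infty)$, with $Y=re^{-1.08s}$ for $r\le1$ and $Y=e^{-1.08}r^{-1.16}$ for $r\ge1$. This $Y$ is $C^1$. On the mode $\ell$, the form $q$ therefore dominates the potential
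\[
(\ell^2-1)/s+8.64-4.6656s-a\ \text{ in }B,\qquad(\ell^2-1.3456)/s-a\ \text{ outside }B .
\]

{\it The modes $\ell\ge1$.} Put $\zeta_\ell=\re(i\bar u_\ell v_\ell)$, so that $|f_{\pm\ell}|^2=|u_\ell|^2+|v_\ell|^2\pm2\zeta_\ell$. Set aside $0.01\|f-f_0\|^2$ and, for the moment, the term $1.06|f_{-2}|^2$. What remains of the pair $\pm\ell$ is at least twice the integral of
\[
X|u_\ell|^2+Z|v_\ell|^2-4\ell p\,\zeta_\ell ,
\]
with positive functions $X,Z$ given below. This is nonnegative if $XZ\ge4\ell^2p^2$.

Outside $B$ we have $p=1/s$, and we may take $X=7.62$ and $Z=0.57\ell^2/s$. The last choice is allowed because
\[
8.23-\frac{0.61}s+1.15\Big(\frac{\ell^2-1.3456}s-a\Big)\ge1.578+\frac{1.15\ell^2-2.158}s\ge\frac{0.57\ell^2}s .
\]
Then $XZ\ge4\ell^2p^2$.

In $B$, with $k=(\ell^2-1)/s$, we may take
\[
X=3.8+k\psi,\qquad Z=1.71+5.37t+k(1.15+\psi).
\]
Lemma \ref{bessel} gives $4p^2\le4+21t$, $sp^2\le1+t$ and $\psi\ge0.64t^2$. Hence
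\[
XZ-4\ell^2p^2\ge1.9+k(0.37-4t+2.43t^2)+0.736t^2k^2\ge k(0.37-1.64t+2.43t^2)\ge0 .
\]

For $\ell=2$ we still have to absorb $1.06|f_{-2}|^2$ in $B$. This requires $(X-0.53)(Z-0.53)\ge(4p-0.53)^2$. We have
\[
X-0.53\ge3.27+1.92t^2(1+t),\qquad s(Z-0.53)\ge4.63+4.19t-5.37t^2\ge3.45 .
\]
Therefore
\begin{align*}
s(X-0.53)(Z-0.53)&\ge15.1+13.7t-11t^2+6.6t^3,\\
s(4p-0.53)^2\le(1-t)(3.47+4t+2t^2)^2&\le12.1+15.8t+2.2t^2-13.8t^3 .
\end{align*}
Since $t^3\ge t^2-t/4$, the difference is at least $3-7.2t+7.2t^2>0$. As $\delta(f)^2=\delta(f_0)^2+\|f-f_0\|^2$, the proof is complete. \hfill$\Box$

\section{A proof of Theorem 1.1}

Rescale $\om$ so that $\la_m=a$. Let $H$ be the Dirichlet Laplacian, and let $\{u_j\}$ be a real orthonormal basis of eigenfunctions. Let $P$, $P_1$, $P_2$ be the orthogonal projections onto the spans of the $u_j$ with, respectively,
\[
j\le m;\qquad j>m\text{ and }\la_j\le b;\qquad\la_j>b .
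\]
Put $Q=P+P_1$ and $N=\operatorname{rank}P_1$. We have to prove that $m\le CN$.

Throughout, $c$ and $C$ denote positive absolute constants, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We write $F_y$, $\phi_y$, $\delta_y$ for the objects of Section 2 centered at $y$.

If $f\in\Ran P$, then $q(f)\le-\|(H-a)f\|^2/a$ and $q(\im f)\le0$. So Proposition \ref{key} gives
\begin{equation}\label{low}
b\|QF_yf\|^2\ge-q_b(F_yf)\ge c\big(\delta_y(f)+\|(H-a)f\|\big)^2,\qquad f\in\Ran P .
\end{equation}
By conjugation the same holds with $\bar F_y$. For $0<\sigma<1$ define the compact set
\[
A_\sigma=\{y:\ \delta_y(f)+\|(H-a)f\|\le\sigma\text{ for some }f\in\Ran P,\ \|f\|=1\}.
\]
Its points are the centers of the almost disk-shaped cavities. We shall prove that $m\le C_\sigma(N+|A_\sigma|)$ for every $\sigma$, and that $|A_\sigma|\le CN$ for one small $\sigma$.

\begin{lemma}\label{comm}
For every bounded Lipschitz function $\chi$,
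\[
\|\chi Q\|_2^2\le C\!\int|\chi|^2,\qquad\|P_2\chi P\|_2\le C\||\nabla\chi|P\|_2,\qquad\|(H+1)^{1/2}P_2\chi P\|\le C\|\nabla\chi\|_\infty .
\]
\end{lemma}

{\it Proof.} The Dirichlet heat kernel is dominated by the free one, so $\sum_{\la_j\le b}u_j^2\le eb/4\pi$. This gives the first bound, in fact for any measurable $\chi$.

For the second, sum the identity $\sum_l(\la_l-\la_j)|\langle\chi u_j,u_l\rangle|^2=\int|\nabla\chi|^2u_j^2$ over $j\le m$. The terms with $l\le m$ cancel, and the others are nonnegative.

For the third, let $X=(H+1)^{-1/2}P_2\chi P$ and $Y=HX-XH$. Integration by parts gives $\|Y\|\le C\|\nabla\chi\|_\infty$. Since $X=\int_0^\infty e^{-\tau(H-a)}Ye^{\tau(H-a)}P\,d\tau$, we have $\|X\|\le\|Y\|/\nu$. Now use $(H+1)X=Y+X(H+1)P$. \hfill$\Box$

\begin{lemma}\label{chern}
For each $\sigma$ there is $C_\sigma$, depending only on $\sigma$, such that $m\le C_\sigma(N+|A_\sigma|)$.
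\end{lemma}

{\it Proof. Step 1: a differential form.} Fix a smooth nondecreasing function $g$ with $g=0$ on $(-\infty,-1]$ and $g=2\pi$ on $[1,\infty)$. Fix a smooth map $U:\R^2\setminus\{0\}\to\{|z|=1\}$ such that
\[
U=\frac x{|x|}\ \text{ for }|x|\le1,\qquad U=e^{ig(x_1)}\ \text{ for }x_2\le-2,\qquad U=1\ \text{ for }|x_1|\ge2\text{ or }x_2\ge2 .
\]
Such a map exists because the values prescribed on the boundary of $[-2,2]^2$ have winding number one. For $L\ge1$ put
\[
\cF_y(x)=w(|x-y|)\,U\big((x-y)/L\big).
\]
Then $\cF_y$ is $F_y$ times a function of modulus one whose gradient is at most $C/L$. Moreover, $\partial_2\cF_y$ is supported in the disk $B'=B_{3L}(y)$.

For unit $f\in\Ran P$ we have $q_b(\cF_yf)\le q_b(F_yf)+C/L$. By \eqref{low}, if $L$ is large in terms of $\sigma$, then
\begin{equation}\label{inv}
\|Q\cF_yf\|\ge c\sigma\|f\|,\qquad\|Q\bar\cF_yf\|\ge c\sigma\|f\|\qquad(f\in\Ran P,\ y\notin A_\sigma).
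\end{equation}
For small $\varepsilon>0$ define
\[
T=T(y)=P\cF_yQ,\qquad G=(TT^*+\varepsilon^2)^{-1}\text{ on }\Ran P,\qquad\Pi=Q-T^*GT .
\]
Note that $0\le\Pi\le Q$ and $T\Pi=\varepsilon^2GT$. The matrix $T$ is a $C^2$ function of $y\in\R^2$. Consider the one-form $\eta=\tr(G\,dT\,T^*)$. From $dG=-G(dT\,T^*+T\,dT^*)G$ we obtain
\[
d\eta=-\tr(G\,dT\,\Pi\wedge dT^*).
\]
Each of the two terms in this wedge product contains $\partial T/\partial y_2$ or its adjoint. Hence
\begin{equation}\label{curv}
|d\eta|\le C\|G\|\,\|\mathbf 1_{B'}\Pi\|_2\,\|\mathbf 1_{B'}P\|_2 .
\end{equation}

{\it Step 2: the boundary integral.} Integrate $\eta$ around a very large square centered at the origin. When $y$ is on the bottom or on a vertical side, $\cF_y=1$ on $\om$, so these sides contribute nothing.

On the top side, $\cF_y=V:=e^{ig((x_1-y_1)/L)}$ on $\om$. Let $h=L^{-1}g'((x_1-y_1)/L)\ge0$ and $Y=P_2\bar VP$. Then $TT^*=P-Y^*Y$ and
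\[
i\,\eta(\partial_{y_1})=\tr(GPhP)-\tr(GPhVY).
\]
By Lemma \ref{comm}, $\|Y\|\le C/L$ and $\|Y\|_2\le C\|hP\|_2$. In particular $\|G-P\|\le C(L^{-2}+\varepsilon^2)$. Also
\[
\int\tr(PhP)\,dy_1=2\pi m,\qquad\int\|hP\|_2^2\,dy_1\le Cm/L .
\]
We now fix $L=L(\sigma)$ large enough. By Stokes' theorem, for all small $\varepsilon$,
\begin{equation}\label{stokes}
\int_{\R^2}|d\eta|\ge\Big|\oint\eta\Big|\ge5m .
\end{equation}

{\it Step 3: the curvature.} On $A_\sigma$, \eqref{curv} and Lemma \ref{comm} give $|d\eta|\le CL^2\varepsilon^{-2}$.

Let $y\notin A_\sigma$. Put $S=Q\cF_yP$ and $S^+=(S^*S+1-P)^{-1}S^*$. Then $S^+S=P$, and by \eqref{inv} the norms of $G$ and $(S^*S+1-P)^{-1}$ are at most $C_\sigma$. From $\Pi=P_1\Pi+S^+S\Pi$ we get
\begin{equation}\label{Pi}
\Pi=\varepsilon^2S^+GT+P_1\Pi-S^+P\cF_yP_1\Pi+S^+P_1\cF_yP\Pi .
\end{equation}
Let $\chi$ be a real, compactly supported Lipschitz function equal to $1$ on $B_{3L}(0)$. Put $\chi_y=\chi(\cdot-y)$ and
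\[
\mu(y)=\|\mathbf 1_{B'}P\|_2,\qquad\kappa(y)^2=\||\nabla\chi_y|P\|_2^2+\|\chi_yP_1\|_2^2 .
\]
By Lemma \ref{comm}, the commutators of $\chi_y$ with $P$ and $Q$ have Hilbert-Schmidt norm at most $C\kappa$. Hence $\|[\chi_y,S^+]\|_2\le C_\sigma\kappa$.

The first term of \eqref{Pi} has range in $\Ran P$. In the other three terms, commute $\chi_y$ to the right until it meets $P_1$. This gives $\|\mathbf 1_{B'}\Pi\|_2\le C_\sigma(\varepsilon^2\mu+\kappa)$. Since
\[
\int\mu^2\,dy=9\pi L^2m,\qquad\int\kappa^2\,dy=m\int|\nabla\chi|^2+N\int\chi^2,
\]
we conclude from \eqref{curv} that
\[
\int_{\R^2\setminus A_\sigma}|d\eta|\le C_\sigma\Big(\varepsilon^2L^2m+L\sqrt m\,\Big(m\int|\nabla\chi|^2+N\int\chi^2\Big)^{1/2}\Big),
\]
where $C_\sigma$ does not depend on $\varepsilon$ or $\chi$.

In the plane, a logarithmic cutoff makes $\int|\nabla\chi|^2$ as small as we like. So we can choose $\varepsilon$ and $\chi$, depending only on $\sigma$, such that the right side is at most $2m+C'_\sigma N$. Comparison with \eqref{stokes} proves the lemma. \hfill$\Box$

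\medskip
For a disk the inequality \eqref{main} has no slack, so in a cavity no fixed error is affordable. The next lemma constructs a localized function whose errors are small {\it relative to} its own deviation from the ground state of the disk.

\begin{lemma}\label{local}
There are absolute constants $\sigma$, $M_0$, $C$ with the following property. Suppose that $M\ge M_0$, $y_0\in A_\sigma$ and $\|\mathbf 1_{B_{2M}(y_0)}P_1\|\le1/M$. Then there are $y\in\R^2$ and $\Theta\in\dom H$, supported in $B_{2M}(y_0)$, such that
\begin{equation}\label{loc}
\delta_y(\Theta)^2+\|(H-a)\Theta\|^2=1,\qquad\|(H-a)P_2\Theta\|+\|PF_y\Theta\|\le C/M .
\end{equation}
\end{lemma}

{\it Proof.} For $\Psi\in\dom H$ put $\cN_y(\Psi)^2=\|\Psi-\phi_y\|^2+\|(H-a)\Psi\|^2$. We have
\[
(H-b)(F_y\Psi)=F_y(H-a)\Psi+\mathcal L\Psi,\qquad\mathcal L=-2\nabla F_y\cdot\nabla-(\Delta F_y+\nu F_y).
\]
The operator $\mathcal L$ annihilates $\phi_y$ and is bounded from $L^2(\R^2)$ to $H^{-1}(\R^2)$. Therefore
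\begin{equation}\label{res}
\|(H+1)^{-1/2}(H-b)(F_y\Psi)\|\le C\cN_y(\Psi),\qquad\text{and so}\qquad\|PF_y\Psi\|\le C\cN_y(\Psi).
\end{equation}

{\it Step 1: exact orthogonality.} Let $\rho$ be a small absolute constant, $\sigma=\rho^2$, $M\ge1/\rho$, and consider $|y-y_0|\le\rho$. Since $y_0\in A_\sigma$, there is a unit vector $f\in\Ran P$ with $\|f-\phi_{y_0}\|\le2\sigma$ and $\cN_y(f)\le C\rho$. Let $P'$ be the projection onto $\Ran P\cap f^\perp$.

Every $\xi\in\Ran P'$ has $\delta_y(\xi)\ge\|\xi\|/2$. So by \eqref{low}, the map $P'F_y:\Ran Q\to\Ran P'$ is onto, with a right inverse of norm at most $C$. Let $\Psi_y$ minimize $\cN_y$ on the kernel of this map. It is unique and depends continuously on $y$.

For any $\Theta\in\dom H$, we can move $Q\Theta$ into the kernel by means of the right inverse. This shows that
\begin{equation}\label{proj}
\cN_y(\Psi_y)\le\cN_y(\Theta)+C\|(H-a)P_2\Theta\|+C\|PF_y\Theta\| .
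\end{equation}
Taking $\Theta=f$ and using \eqref{res}, we find $\cN_y(\Psi_y)\le C\rho$. In particular $\|\Psi_y-f\|\le C\rho$.

Next, $\|P\bar F_yf\|\le C\rho$ by \eqref{res} applied to $\bar f$, and $\|P_1\bar F_yf\|\le1/M+2\sigma$ by hypothesis. Consequently
\begin{align*}
\langle F_y\Psi_y,f\rangle&=\int F_y|f|^2+\langle\Psi_y-f,Q\bar F_yf\rangle\\
&=\int F_y\phi_{y_0}^2+O(\rho^2)=-c_1(y-y_0)+O(\rho^2),
\end{align*}
where $c_1=\frac12\int(w'+w/r)\phi^2>0$. For small $\rho$ this function has winding number one on $|y-y_0|=\rho$, so it vanishes at some interior point $y$.

Fix this $y$ and put $\Psi=\Psi_y$, $\Phi=F_y\Psi$, $\cN=\cN_y(\Psi)$. Then $\Psi\in\Ran Q$, $P\Phi=0$ and $\cN\le1/2$. Also $\cN>0$. Otherwise \eqref{res} would make $\Phi=F_y\phi_y$ an eigenfunction with eigenvalue $b$ supported in $B_2(y_0)$, contrary to the hypothesis on $P_1$.

{\it Step 2: localization.} Take $\chi\in C_c^\infty(B_{2M}(y_0))$ with $0\le\chi\le1$, $\chi=1$ on $B_M(y_0)$ and $|\nabla\chi|+|\Delta\chi|\le C/M$. Put $\Theta=\chi\Psi$.

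Outside $B_2(y_0)$ the $L^2$ norms of $\Psi$ and $H\Psi$ are at most $C\cN$. By Caccioppoli's inequality, so is the $H^1$ norm of $\Psi$ outside $B_3(y_0)$. Hence
\[
\|[H,\chi]\Psi\|+\|[H,\chi]\Phi\|\le C\cN/M .
\]
Lemma \ref{comm} and the hypothesis on $P_1$ give
\[
\|P_2\chi Q\|+\|(H+1)^{1/2}(1-P)\chi P\|\le C/M .
\]
Now write
\begin{align*}
(H-a)P_2\Theta&=P_2\chi Q(H-a)\Psi+P_2[H,\chi]\Psi,\\
(H-b)PF_y\Theta&=P\chi(1-P)(H-b)\Phi+P[H,\chi]\Phi .
\end{align*}
Together with \eqref{res}, these identities yield
\[
\|(H-a)P_2\Theta\|+\|PF_y\Theta\|\le C\cN/M .
\]

Finally, $\|\Theta-\phi_y\|\le\cN\le1/2$, so $\mu=\langle\Theta,\phi_y\rangle$ satisfies $|\mu|\ge1/2$. Applying \eqref{proj} to $\Theta/\mu$ gives
\[
\cN\le2\big(\delta_y(\Theta)+\|(H-a)\Theta\|\big)+C\cN/M .
\]
For large $M$ the last term is at most $\cN/2$. A multiple of $\Theta$ then satisfies \eqref{loc}. \hfill$\Box$

\medskip
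{\it Proof of Theorem \ref{th1}.} Take $\sigma$ from Lemma \ref{local}, and let $M\ge M_0$ be a large absolute constant. Since
\[
\int\|\mathbf 1_{B_{2M}(y)}P_1\|_2^2\,dy=4\pi M^2N,
\]
the points at which the hypothesis on $P_1$ in Lemma \ref{local} fails form a set of area at most $4\pi M^4N$. Among the remaining points of $A_\sigma$ choose a maximal $4M$-separated set, and let $k$ be its cardinality. Then
\begin{equation}\label{area}
|A_\sigma|\le4\pi M^4N+16\pi M^2k .
\end{equation}
Lemma \ref{local} provides points $y_j$ and functions $\Theta_j$, $1\le j\le k$, with disjoint supports. Adjust their phases so that $\int_{B_1(y_j)}\im\Theta_j=0$. For $\alpha\in\R^k$ put
\[
\Theta=\sum\alpha_j\Theta_j,\qquad\Phi=\sum\alpha_jF_{y_j}\Theta_j .
\]
Because the supports are disjoint, Proposition \ref{key} gives
\[
q_b(\Phi)\le q(\Theta)+1.15\,q(\im\Theta)-c_0\sum\alpha_j^2\delta_{y_j}(\Theta_j)^2,
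\]
and $\|(H-a)\Theta\|^2=\sum\alpha_j^2\|(H-a)\Theta_j\|^2$.

The conditions $P_1\Theta=P_1\Phi=0$ define a subspace $W\subset\R^k$ of dimension at least $k-4N$. For $\alpha\in W$ we have $q_b(\Phi)\ge-b\|P\Phi\|^2$, as well as
\[
q(\Theta)\le-\frac1a\|(H-a)\Theta\|^2+C\|(H-a)P_2\Theta\|^2,\qquad q(\im\Theta)\le C\|(H-a)P_2\Theta\|^2 .
\]
By the normalization in \eqref{loc}, it follows that
\[
c|\alpha|^2\le\|(H-a)P_2\Theta\|^2+\|P\Phi\|^2\qquad(\alpha\in W).
\]
The right side is a nonnegative quadratic form on $\R^k$. By \eqref{loc}, its trace is at most $Ck/M^2$. Hence $\dim W\le Ck/M^2\le k/2$ for large $M$, and so $k\le8N$.

Now \eqref{area} and Lemma \ref{chern} give $m\le CN$. Since $N$ is an integer and $\la_{m+N}\le b=K_2\la_m$, this proves \eqref{main}. \hfill$\Box$

\section{A proof of Theorem 1.2}

Keep the normalization $\la_m=a$ and the notation of Section 3, and put $\nu_l=\la_{m+l}-a$. We recall the inequality of Levitin and Parnovski \cite{lp},
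\begin{equation}\label{LP}
\nu_1+\nu_2\le4a .
\end{equation}
To see it, choose the axes so that $x_2u_m\perp u_{m+1}$. For $l=1,2$, the numbers $c_j=\langle x_lu_m,u_j\rangle$ satisfy
\[
\sum(\la_j-a)c_j^2=1,\qquad\sum(\la_j-a)^2c_j^2=4\|\partial_lu_m\|^2,\qquad(\la_j-a)(\la_j-\la_{m+l})c_j^2\ge0 .
\]
Thus $\nu_l\le4\|\partial_lu_m\|^2$, and \eqref{LP} follows.

Suppose that $1/\nu_1+1/\nu_2\le2/\nu$. We shall show that equality must hold. With $\gamma=(\nu/\nu_1-1)_+$ we have $\gamma<1$ and
\[
\nu_1\ge\frac\nu{1+\gamma},\qquad\nu_2\ge\frac\nu{1-\gamma}.
\]
By \eqref{LP}, $1-\gamma^2\ge\nu/2a>0.769$, so $\gamma<0.481$.

We choose the center as in \cite{hszz}. As $|y|\to\infty$, $F_y+y/|y|$ tends to zero uniformly on $\om$. So $\det(PF_yP|_{\Ran P})$ has winding number $m$ on large circles, and it vanishes at some point, which we take as the origin. Thus there is a nonzero $f=u+iv\in\Ran P$ such that $\Phi=Ff$ is orthogonal to $\Ran P$. We may assume that $\int_Bv=0$. A rotation of the axes multiplies $F$ by a constant, so we may also assume that $\im\Phi\perp u_{m+1}$. Then
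\begin{equation}\label{two}
q(\re\Phi)\ge\frac\nu{1+\gamma}\|\re\Phi\|^2,\qquad q(\im\Phi)\ge\frac\nu{1-\gamma}\|\im\Phi\|^2 .
\end{equation}
Put
\[
\tau=\gamma\Big(1-\frac{1.6(1-\gamma^2)}\nu\Big)\in[0.82\gamma,\,0.862\gamma].
\]
Multiply the two inequalities in \eqref{two} by $1+\tau$ and $1-\tau$ and add them. This gives
\begin{equation}\label{sum}
0\le q_b(\Phi)-1.6\gamma^2\|\Phi\|^2+\re\Big(\tau\int(\nabla\Phi\cdot\nabla\Phi-a\Phi^2)+1.6\gamma\int\Phi^2\Big),
\end{equation}
where the dot product is complex bilinear. Integration by parts shows that
\[
\int(\nabla\Phi\cdot\nabla\Phi-a\Phi^2)=\int F^2f\,(H-a)f-\int(p-w'^2)e^{2i\theta}f^2 .
\]
Since $\|(H-a)f\|^2\le-a\,q(f)$, we have
\[
q(f)+\tau\Big|\int F^2f\,(H-a)f\Big|\le\frac{a\tau^2}4\int w^4|f|^2\le1.08\gamma^2\int w^2|f|^2 .
\]
Insert these facts, \eqref{K} and $q(v)\le0$ into \eqref{sum}. With $\beta=1.6\gamma w^2-\tau(p-w'^2)$ we obtain
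\begin{equation}\label{last}
E(f)+c_0\delta(f)^2\le\int\big(\beta\re(e^{2i\theta}f^2)-0.52\gamma^2w^2|f|^2\big).
\end{equation}

We claim that the right side is at most $E(f)$. Outside $B$ we have $0\le\beta\le(1.6-0.82/s)\gamma$. As $\gamma<0.481$, the integrand is at most $(0.65-0.39/s)|f|^2$ there.

In $B$, Lemma \ref{bessel} shows that $(p-w'^2)/w^2=D(2-sD)$ lies in $[0.95,2]$. Hence $|\beta|\le0.83\gamma w^2$. The mean of $e^{2i\theta}f^2$ over a circle is $\sum_{j+k=-2}f_jf_k$, whose modulus is at most $2|f_0||f_{-2}|+\sum_{\ell\ne0,-2}|f_\ell|^2$. So the mean of the integrand is at most
\[
\frac{0.83^2}{0.52}|f_{-2}|^2+(0.83\gamma-0.52\gamma^2)\sum_{\ell\ne0,-2}|f_\ell|^2\le1.33|f_{-2}|^2+0.28\sum_{\ell\ne0,-2}|f_\ell|^2 .
\]
This proves the claim.

By \eqref{last}, $\delta(f)=0$, so $f$ is a multiple of $\phi$. Then $\phi\re F$ and $\phi\im F$ span a two-dimensional subspace of $H_0^1(\om)$ that is orthogonal to $\Ran P$ and on which $q_b$ vanishes. Hence $\nu_1\le\nu_2\le\nu$, and our assumption forces $\nu_1=\nu_2=\nu$. This proves \eqref{rec}.

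In the case of equality, $\phi\in\Ran P$ and $q(\phi)=0$, so $\phi$ is a nonnegative eigenfunction of $\om$ with eigenvalue $\la_m$. If $\om$ is connected, it follows that $m=1$ and $\om\subset B$. Since $\phi\in H_0^1(\om)$, the set $B\setminus\om$ has zero capacity. \hfill$\Box$

\section{Higher order Dirichlet eigenvalues of general elliptic equations}

As in \cite{ab2,wx}, the method also applies to the problem
\begin{equation}\label{gen}
-\operatorname{div}(A\nabla u)+Vu=\la\varrho u\ \text{ in }\om\subset\R^2,\qquad u=0\ \text{ on }\partial\om .
\end{equation}
Here the coefficients are bounded and measurable, and $A$ is symmetric.

\begin{theorem}
Assume that $V\ge0$, $0<\alpha_1\le A\le\alpha_2$ and $0<\varrho_1\le\varrho\le\varrho_2$. With the constant $c$ of Theorem \ref{th1}, the eigenvalues of \eqref{gen} satisfy
\[
\la_{m+\lceil cm\rceil}\le\frac{\alpha_2\varrho_2}{\alpha_1\varrho_1}\,\frac{j_{1,1}^2}{j_{0,1}^2}\,\la_m\qquad(m\ge1).
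\]
If $A=I$ and $\varrho=1$, they also satisfy \eqref{rec}.
\end{theorem}

{\it Proof.} First let $H=-\Delta+V$, and add $\int V|f|^2$ to each form $q_\la$. Since $|F|\le1$ and $V\ge0$, inequality \eqref{K} remains true. The heat kernel of $H$ is still dominated by the free one, $\|\nabla f\|^2\le\langle Hf,f\rangle$, and commutators with multiplication operators are unchanged. So Section 3 applies with the same constants. Section 4 applies too: in its last step, $q(\phi)\le0$ forces $V=0$ almost everywhere on $B$.

In general, let $\la_k^0$ be the eigenvalues of $-\Delta+V/\alpha_2$. The min-max principle gives $(\alpha_1/\varrho_2)\la_k^0\le\la_k\le(\alpha_2/\varrho_1)\la_k^0$, and the first assertion follows. \hfill$\Box$

\end{document}
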